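\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}

\title{Small components of varieties of commuting triples in classical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract}

\medskip
We classify the irreducible components of the varieties of commuting triples in $\so_n$ and $\spp_n$ that contain a triple with a cyclic vector. In $\spp_n$ only the regular component occurs. In $\so_n$ there is, up to isometry, one component for each $k\geq 0$ such that $n-(1^2+\dots+k^2)$ is even and nonnegative, and its dimension is $\dim\so_n+n-\binom{k+1}{2}$. Together with a second construction for $\spp_n$, this shows that in types $B_l,C_l,D_l$ the dimension of a component can be lower than that of the regular component by a constant times $l^{2/3}$. We also prove Kova\v{c}evi\'c's Theorem on Adding Diagonals without its additional assumptions, together with a converse.

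\section{Introduction}

Let $L$ be a reductive Lie algebra over an algebraically closed field $F$ of characteristic zero. Its \textbf{$m$-th commuting variety} is
\[ C_m(L)=\{(x_1,\dots,x_m)\in L^m : [x_i,x_j]=0 \text{ for all } i,j\}. \]
The closure of the set of tuples lying in a common Cartan subalgebra is the \textbf{regular component}, of dimension $\dim L+(m-1)\rank L$. The \textbf{defect} of a component $C$ is this number minus $\dim C$. We call $C$ \textbf{small} if its defect is positive.

Richardson \cite{Ri} showed that $C_2(L)$ is irreducible. The variety $C_m(\gl_n)$ is reducible for $m,n\geq 4$ \cite{Gu}, and its components are known for $n\leq 7$ \cite{JS}. The variety $C_3(\gl_n)$ is irreducible for $n\leq 10$ \cite{Si} and reducible for $n\geq 29$ \cite{HO,OCV}. Kova\v{c}evi\'c \cite{Ko} proved that $C_m(L)$ is reducible for most of the other simple Lie algebras when $m\geq 3$. He found components of $C_3(\spp_4)$ and $C_3(G_2)$ of defects $2$ and $1$. His Theorem on Adding Diagonals carries a component to a larger Lie algebra, without changing its defect, under an assumption on its dimension or on its tangent spaces.

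Once reducibility is known, one wants to know what the components are. Small components are of particular interest, because no count of parameters can detect them. We first reduce the description of all components to that of the \textbf{elementary} ones, in which every entry of every tuple has central semisimple part.

\begin{theorem}\label{thmA}
Let $G$ be the adjoint group of $L$, let $L'$ be a Levi subalgebra and let $C'$ be any component of $C_m(L')$. Then $\Ind(C')=\overline{G\cdot C'}$ is a component of $C_m(L)$ with the same defect, and it is regular if and only if $C'$ is. This gives a bijection between the $G$-conjugacy classes of pairs $(L',C')$ with $C'$ elementary and the components of $C_m(L)$.
\end{theorem}

For $\gl_n$ the corresponding results are in \cite{HO,JS}. Our proof uses the standard \'etale map attached to a Levi subalgebra, as in Luna's slice theorem.

The main result concerns triples for which the natural representation is generated by one vector. We call such triples \textbf{cyclic}. They form an open subset of $C_3(L)$. Put
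\[ p_k=1^2+2^2+\dots+k^2,\qquad \chi_k=(-1)^{k-1}\lceil k/2\rceil \qquad (k\geq 0). \]

\begin{theorem}\label{thmB}
Let $L$ be $\so_n$ or $\spp_n$. The scheme defined by the commutativity equations is smooth at every cyclic triple.

(1) Every cyclic triple in $\spp_n$ lies on the regular component.

(2) Up to the action of $\mathrm{O}_n$, the components of $C_3(\so_n)$ containing a cyclic triple correspond bijectively to the integers $k\geq 0$ with $p_k\leq n$ and $p_k\equiv n \pmod 2$. The component corresponding to $k$ has dimension
\[ \dim\so_n+n-\binom{k+1}{2}, \]
and each of its cyclic triples has a centralizer of dimension $(n-\chi_k)/2$ in $\so_n$.
\end{theorem}

The values $k=0,1$ give the regular components. For $k\geq 2$ we get elementary components in $\so_5,\so_{14},\so_{30},\so_{55},\dots$. The first of them is the component of $C_3(\spp_4)$ found in \cite{Ko}, which is thus the beginning of an infinite series. For odd $k\geq 3$ the centralizer has dimension less than the rank. A second series, of triples that are not cyclic, covers type $C$.

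\begin{theorem}\label{thmC}
As $l\to\infty$, the variety $C_3(L)$ has a component of defect at least
\[ \left(\tfrac12+o(1)\right)(6l)^{2/3} \text{ in types } B_l \text{ and } D_l,
\qquad \left(\tfrac14+o(1)\right)(12l)^{2/3} \text{ in type } C_l. \]
\end{theorem}

These results fall short of the central problem of the subject, which is in type $A$. We do not determine the least $n$ for which $C_3(\gl_n)$ is reducible, and we do not decide whether $C_3(\gl_n)$ can have a small component. Theorem \ref{thmB} shows that the exponent $2/3$ is optimal among components containing a cyclic triple. We prove no such bound for arbitrary components.

Section 2 collects the tools we need. Theorem \ref{thmA} is proved in Section 3, and Theorems \ref{thmB} and \ref{thmC} in Section 4.

\section{Preliminaries}

\subsection{Notation}

We write $x_s$ for the semisimple part of $x\in L$, and $C_L(x)$ for the centralizer of an element or a tuple. A Levi subalgebra is the centralizer of a semisimple element. The connected groups $G$, $\mathrm{GL}_m$ and $Z(L)^m$ act on $C_m(L)$ by conjugation, linear substitution and translation, so they preserve every component. As in \cite{Ko}, the \textbf{$T$-space} at $x\in C_m(L)$ is
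\[ T_x(L)=\{y\in L^m : [x_i,y_j]=[x_j,y_i] \text{ for all } i,j\}. \]
Its dimension bounds the dimension of every component through $x$.

Let $V$ be an $n$-dimensional space with a nondegenerate form satisfying $\langle v,w\rangle=\varepsilon\langle w,v\rangle$, where $\varepsilon=\pm1$. We denote its full isometry group by $\mathrm{Iso}(V)$, and the Lie algebra of this group by $L(V)$.

Let $S=F[X_1,X_2,X_3]$ and $\m=(X_1,X_2,X_3)$, and let $S_j$ be the space of forms of degree $j$. Put $\bar f(X)=f(-X)$. The words \emph{even} and \emph{odd} refer to this involution. A point of $C_3(L(V))$ is the same as an $S$-module structure on $V$ with $\langle fv,w\rangle=\langle v,\bar fw\rangle$. We will use the identity
\begin{equation}\label{alt}
\sum_{j=0}^{a-1}(-1)^j\dim S_j=(-1)^{a-1}\left\lfloor \frac{(a+1)^2}{4}\right\rfloor ,
\end{equation}
which follows by induction on $a$.

\subsection{Tools from commutative algebra}

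For an alternating matrix $\Phi$ of size $2k+1$, let $\Pf(\Phi)$ be the ideal generated by its Pfaffians of size $2k$.

\begin{theorem}[Buchsbaum--Eisenbud \cite{BE}]\label{BE}
Let $R$ be a regular local ring. If $\Pf(\Phi)$ has height three, then $R/\Pf(\Phi)$ is Gorenstein and has the free resolution
\[ 0\to R\to R^{2k+1}\xrightarrow{\ \Phi\ }R^{2k+1}\to R, \]
whose outer maps consist of the signed Pfaffians. The minimal resolution of every Gorenstein ideal of height three has this form.
\end{theorem}

Two standard consequences will be used. First, the locus of Gorenstein subschemes in $\mathrm{Hilb}^n(\mathbb A^3)$ is smooth and irreducible (see \cite{CN}), so each of its points is a limit of reduced subschemes. Second, suppose that $\Pf(\Phi)\subset F[[X]]$ has finite colength and that $\Psi$ is alternating. Then $F[[s,X]]/\Pf(\Phi+s\Psi)$ is finite and free over $F[[s]]$, because the complex above is a resolution modulo $s$.

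\begin{lemma}\label{parity}
Let $I\subset F[[X]]$ be a proper Gorenstein ideal of finite colength with $\bar I=I$. Then the matrix $\Phi$ in its minimal resolution can be chosen so that
$\bar\Phi_{ij}=\eta\,\epsilon_i\epsilon_j\Phi_{ij}$ for some signs $\eta,\epsilon_1,\dots,\epsilon_{2k+1}$.
\end{lemma}

\begin{proof}
Choose a minimal resolution $(P_\bullet,d)$ with a compatible semilinear involution. The proof in \cite{BE} uses an alternating product $P_1\otimes P_1\to P_2$ and a product $P_1\otimes P_2\to P_3$ that satisfy the Leibniz rule. For any such choice the second product is a perfect pairing, and $d:P_2\to P_1$ is alternating in dual bases. The Leibniz rule is an affine linear condition on the two products, so by averaging we may make them equivariant. Now take bases of $P_1$ and $P_3$ consisting of eigenvectors of the involution, and the dual basis of $P_2$.
\end{proof}

\begin{theorem}[{\cite[Section A2.6]{Ei}}]\label{BR}
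Let $\psi:R^{a+2}\to R^a$ be a matrix over a Noetherian ring whose ideal $J$ of maximal minors has grade three, and let $M=\coker\psi$. Then $R/J$, $M$ and $\mathrm{Sym}^2_RM$ have free resolutions $\mathcal C^0,\mathcal C^1,\mathcal C^2$ of length three. Their formation commutes with base change, and $\mathcal C^i$ is dual to $\mathcal C^{2-i}$. The Buchsbaum--Rim complex $\mathcal C^1$ has the form
\[ 0\to R^a\to R^{a+2}\to R^{a+2}\xrightarrow{\ \psi\ }R^a, \]
and the nonzero entries of its middle map are maximal minors of $\psi$ up to sign.
\end{theorem}

\subsection{Basic results about cyclic triples}

Let $H_n$ be the fixed scheme of $I\mapsto\bar I$ on the Gorenstein locus of $\mathrm{Hilb}^n(\mathbb A^3)$. It is smooth, being the fixed scheme of an involution of a smooth scheme in characteristic zero. Let $\widetilde H_n$ be the scheme of pairs $(I,\varphi)$, where $I\in H_n$ and $\varphi$ is a functional on $S/I$ such that $\varphi(\bar f)=\varepsilon\varphi(f)$ and the pairing $\varphi(fg)$ is nondegenerate. It is open in a vector bundle over $H_n$.

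\begin{lemma}\label{torsor}
The scheme of pairs $(x,v)$, with $x\in C_3(L(V))$ and $v$ a cyclic vector, is an $\mathrm{Iso}(V)$-torsor over $\widetilde H_n$ by means of
\[ I=\mathrm{Ann}(V),\qquad \varphi(f)=\langle fv,v\rangle . \]
Consequently the commuting scheme is smooth at a cyclic triple $x$, and every $F[[s]]$-point of $H_n$ through $I$ lifts to an $F[[s]]$-point of $C_3(L(V))$ through $x$.
\end{lemma}

\begin{proof}
Given $(I,\varphi)$, the form $\langle f,g\rangle=\varphi(f\bar g)$ on $S/I$ is nondegenerate and $\varepsilon$-symmetric, and each $X_i$ is skew-adjoint for it. A pair $(x,v)$ lying over $(I,\varphi)$ is the same as an isometry $S/I\to V$, with $v$ the image of $1$. This description is valid over any $F$-algebra, which proves the first claim. The scheme of pairs is therefore smooth over $H_n$. It is also smooth and surjective over the cyclic locus of the commuting scheme, and the other claims follow.
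\end{proof}

For a cyclic triple $x$, let $\chi(x)$ be the trace of $f\mapsto\bar f$ on $S/I$. This is the trace of an involution of a vector bundle, so it is locally constant on the cyclic locus. We have $\End_S(V)=S/I$, and the skew-adjoint elements of this algebra are the odd ones. Hence
\begin{equation}\label{cent}
\dim C_{L(V)}(x)=\frac{n-\chi(x)}{2}.
\end{equation}

\section{Theorem on Adding Diagonals}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $G'\subset G$ be the connected subgroup corresponding to $L'$. Let $L'_\circ$ be the open set of all $y\in L'$ such that $\mathrm{ad}\,y$ is invertible on $L/L'$, or equivalently $C_L(y_s)\subset L'$. For a subscheme $C'\subset C_m(L')$, let $C'_\circ$ be its open part where $x_1\in L'_\circ$. If $C'$ is a component, then $C'_\circ$ is nonempty, since we may add a general element of $Z(L')$ to $x_1$.

The map $G\times^{G'}L'_\circ\to L$ is \'etale. Indeed, both sides are smooth of the same dimension, and the differential is surjective because $[L,y]+L'=L$ for $y\in L'_\circ$. If $x_1\in L'_\circ$ and $[x_1,x_i]=0$, then $x_i\in L'$, also for points with values in an arbitrary $F$-algebra. It follows that
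\[ G\times^{G'}C_m(L')_\circ\to C_m(L) \]
is a base change of the previous map, so it is \'etale as well. An \'etale map sends each irreducible component densely into an irreducible component of the same dimension. Thus $\Ind(C')$ is a component of dimension $\dim C'+\dim L-\dim L'$. Since $L$ and $L'$ have the same rank, the defects agree.

A component is regular exactly when the first entry of its general member is regular semisimple. For $x_1\in L'_\circ$ we have $C_L(x_1)=C_{L'}(x_1)$, so $\Ind(C')$ is regular if and only if $C'$ is.

Now let $C$ be any component of $C_m(L)$. Choose $x\in C$ lying on no other component and such that $\dim C_L((x_1)_s)$ takes its minimal value on $C$. Both conditions define nonempty open subsets of $C$. Put $L'=C_L((x_1)_s)$. Then $x\in C_m(L')_\circ$, and any component $C'$ of $C_m(L')$ through $x$ satisfies $\Ind(C')=C$. For $y\in C'_\circ$ we have $C_L((y_1)_s)\subset L'$, with equality by minimality. So $\mathrm{ad}\,y_1$ is nilpotent on $L'$. This condition is closed, hence it holds on all of $C'$. By $\mathrm{GL}_m$-invariance it holds for every entry, so $C'$ is elementary.

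Finally, suppose that elementary pairs $(L',C')$ and $(L'',C'')$ give the same component. A general $x\in C'_\circ$ lies on no other component of $C_m(L')$, and $g\cdot x\in C''_\circ$ for some $g\in G$. As both components are elementary, $L'=C_L((x_1)_s)$ and $L''=C_L(g\cdot(x_1)_s)$. Hence $L''=g\cdot L'$. The only component of $C_m(L'')$ through $g\cdot x$ is $g\cdot C'$, so $C''=g\cdot C'$.
\end{proof}

\section{Application of Theorem on Adding Diagonals to components of $C_3(L)$}

\subsection{A series of orthogonal triples}

The algebras in this subsection are compressed Gorenstein algebras in the sense of Iarrobino \cite{Ia}. For $k\geq1$ let $U_k$ be the set of even functionals $\varphi$ on $S/\m^{2k-1}$ for which $\varphi(fg)$ is nondegenerate on $S_{k-1}\times S_{k-1}$. This set is nonempty: in degree $2k-2$ we can take the sum of the evaluations at $\dim S_{k-1}$ general points. It is open in a vector space, and
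\begin{equation}\label{dimU}
\dim U_k=\sum_{j=0}^{k-1}\binom{2j+2}{2}=2p_k-\binom{k+1}{2}.
\end{equation}
For $\varphi\in U_k$ put $I_\varphi=\{f\in S:\varphi(fS)=0\}$.

\begin{lemma}\label{length}
For $\varphi\in U_k$ the algebra $S/I_\varphi$ has dimension $p_k$, and the involution has trace $\chi_k$ on it.
\end{lemma}

\begin{proof}
The dimension is the rank of the pairing $\varphi(fg)$. Since $\m^k$ is orthogonal to $\m^{k-1}$, this rank is at most
\[ \dim S/\m^k+\dim S/\m^{k-1}=\binom{k+2}{3}+\binom{k+1}{3}=p_k. \]
For $j\leq k-1$ the map $S_j\to S_{2k-2-j}^*$ is injective. Otherwise a multiple of an element of its kernel would make the pairing on $S_{k-1}$ degenerate. So for $0\leq j\leq 2k-2$ the block $S_j\times S_{2k-2-j}$ has rank $h_j=\min(\dim S_j,\dim S_{2k-2-j})$.

The blocks $S_i\times S_j$ with $i+j>2k-2$ vanish, and the even and odd parts are orthogonal. Therefore the pairing has rank at least $\sum_{j\text{ even}}h_j$ on the even part and at least $\sum_{j\text{ odd}}h_j$ on the odd part. These numbers add up to $p_k$, so both bounds are attained. The trace $\sum(-1)^jh_j$ is the sum of the values of (\ref{alt}) at $a=k$ and $a=k-1$, which is $\chi_k$.
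\end{proof}

Let $\mathcal P_k\subset C_3(\so_{p_k})$ be the set of triples having a cyclic vector whose functional lies in $U_k$. Replacing the cyclic vector $v$ by $uv$, with $u$ a unit, multiplies the top degree part of $\varphi$ by $u(0)^2$. So the condition then holds for every cyclic vector. By Lemmas \ref{torsor} and \ref{length}, the corresponding pairs $(x,v)$ form an $\mathrm O_{p_k}$-torsor over the irreducible variety $U_k$. Hence $\mathrm O_{p_k}$ permutes the irreducible components of $\overline{\mathcal P_k}$ transitively. The cyclic vectors of a triple form an open subset of $V$, so (\ref{dimU}) gives
\begin{equation}\label{dimP}
\dim\mathcal P_k=\dim\so_{p_k}+p_k-\binom{k+1}{2}.
\end{equation}
We let $\mathcal P_0$ consist of the zero triple on the zero space.

\subsection{Components containing a cyclic triple}

\begin{proposition}\label{elem}
Let $V\neq0$, and let $C$ be a component of $C_3(L(V))$ that consists of nilpotent triples and contains a cyclic one. Then $\varepsilon=1$, $\dim V=p_k$ for some $k\geq1$, and $C$ is a component of $\overline{\mathcal P_k}$.
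\end{proposition}

\begin{proof}
Choose a cyclic $x\in C$ that lies on no other component, and for which the ideal $I\subset F[[X]]$ has the least number of generators that occurs on the cyclic locus of $C$. This is possible because the number of generators is upper semicontinuous. Write $I=\Pf(\Phi)$ as in Lemma \ref{parity}, with $\Phi$ of size $2k+1$ and $\Phi(0)=0$.

Let $\Psi$ be an alternating matrix satisfying the same sign conditions as $\Phi$. Then $\Pf(\Phi+s\Psi)$ is stable under the involution and defines an $F[[s]]$-point of $H_n$. By Lemma \ref{torsor} it lifts to a deformation of $x$. The generic point $x'$ of this deformation is a cyclic triple over $K=\overline{F((s))}$. It lies on $C$, so it is nilpotent, and its algebra is therefore
\[ A'=K[[X]]/\Pf(\Phi+s\Psi). \]
We apply this construction twice.

Suppose first that $\eta\epsilon_i\epsilon_j=1$ for some $i\neq j$. Then we may take $\Psi=E_{ij}-E_{ji}$. The presentation matrix $\Phi+s\Psi$ has rank two at the origin, so the ideal of $A'$ needs fewer than $2k+1$ generators. This contradicts the choice of $x$. Hence $\eta\epsilon_i\epsilon_j=-1$ for all $i\neq j$.

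We may therefore take for $\Psi$ a general alternating matrix of linear forms. Its Pfaffians have height three, because those of the generic alternating matrix do. The same then holds over $K$ for the linear part $\Phi'$ of $\Phi+s\Psi$. Filter the resolution of $A'$ by suitably shifted powers of $\m$. The associated graded complex is the Pfaffian complex of $\Phi'$, which is a resolution by Theorem \ref{BE}. It follows that
\[ \mathrm{gr}\,A'=K[X]/\Pf(\Phi'). \]
This algebra is Gorenstein. Its relations have degree $k$, and the last module of its resolution is generated in degree $2k+1$, so its socle has degree $2k-2$.

Thus $\m^{2k-1}A'=0$, and the socle of $A'$ is $\m^{2k-2}A'$, which is even. The functional $\varphi'$ of $x'$ is nonzero on the socle, so $\varepsilon=1$. The pairing that $\varphi'$ induces in degree $k-1$ is the Gorenstein pairing of $\mathrm{gr}\,A'$, which has no relations in that degree. So $\varphi'$ is a $K$-point of $U_k$. We conclude that $\dim V=p_k$ and $x\in\overline{\mathcal P_k}$. As this holds for general $x\in C$, we have $C\subset\overline{\mathcal P_k}$.
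\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Smoothness was proved in Lemma \ref{torsor}. Let $C$ be a component containing a cyclic triple. By Theorem \ref{thmA} we have $C=\Ind(C')$ for an elementary component $C'$ of a Levi subalgebra
\[ \gl(W_1)\oplus\dots\oplus\gl(W_t)\oplus L(V_0),\qquad
V=\bigoplus_{i=1}^t(W_i\oplus W_i^*)\oplus V_0 . \]
We regard a factor $\so_2$ as $\gl_1$, so that $L(V_0)$ has trivial center. Then $C'=C_1\times\dots\times C_t\times C_0$, with all factors elementary.

For a general triple in $C'$ the module $V$ is cyclic, and so are its direct summands. Since both $W_i$ and its dual are cyclic, $W_i$ is a Gorenstein quotient of $S$. It is a limit of reduced quotients, so $C_i$ is the regular component of $C_3(\gl(W_i))$. As $C_i$ is also elementary, $\dim W_i=1$. By Proposition \ref{elem}, either $V_0=0$, or $\varepsilon=1$ and $C_0$ is a component of some $\overline{\mathcal P_k}$ with $k\geq1$. This proves (1).

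In the orthogonal case we have attached to $C$ an integer $k\geq0$ with $n=p_k+2t$. By Witt's theorem and the transitivity noted in Section 4.1, $k$ determines $C$ up to $\mathrm O_n$. The involution interchanges the supports of $W_i$ and $W_i^*$, so these summands contribute zero to $\chi$. Hence $\chi=\chi_k$ on the cyclic locus of $C$. The numbers $\chi_k=0,1,-1,2,-2,\dots$ are distinct, so different $k$ give nonconjugate components.

It remains to show that every admissible $k$ occurs. A component of $C_3(\so_{p_k})$ through a point of $\mathcal P_k$ has $\chi=\chi_k$ on its cyclic locus, by Lemma \ref{length}. By what we have just proved, it is a component of $\overline{\mathcal P_k}$. Applying Theorem \ref{thmA} to $\gl_1^t\oplus\so_{p_k}\subset\so_n$, we obtain a component of $C_3(\so_n)$. Its general member is a direct sum of cyclic modules with disjoint supports, so it is cyclic. By (\ref{dimP}) the dimension of this component is
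\[ \dim\so_n+2t+p_k-\binom{k+1}{2}=\dim\so_n+n-\binom{k+1}{2}. \]
The statement on centralizers is (\ref{cent}).
\end{proof}

\subsection{A series of symplectic triples}

\begin{proposition}\label{symp}
Let $a\geq2$ be even and let $n=\binom{a+2}{3}$. There is a triple $x\in C_3(\spp_n)$ with
\[ \dim T_x(\spp_n)=\dim\spp_n+n-\frac{a(a+2)}{4}. \]
\end{proposition}

\begin{proof}
Let $\psi$ be a general $a\times(a+2)$ matrix of linear forms, let $M=\coker\psi$, and let $x$ be the triple by which the variables act on $M$. The maximal minors of $\psi$ have height three. By the minimality of $\mathcal C^0$ they are linearly independent, so they generate $\m^a$. The resolution $\mathcal C^1$ gives $\dim M_d=(d+1)(a-d)$ for $0\leq d\leq a-1$, and $M_d=0$ otherwise. Thus $\dim M=n$, and since $a$ is even, the even and odd parts of $M$ both have dimension $n/2$.

The middle map of $\mathcal C^1$ has entries in $\m^a$, which annihilates $M$. So for each $d$ there is an exact sequence
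\begin{equation}\label{ext}
0\to\End_S(M)_d\to M_d^{\,a}\to M_{d+1}^{\,a+2}\to\Ext^1_S(M,M)_d\to0 .
\end{equation}

\emph{Step 1: $M$ and its first order deformations carry symmetric forms.}
Let $\psi_1,\dots,\psi_N$ be a basis of the space of $a\times(a+2)$ matrices with entries of degree at most $a$. Put $R=F[[t_1,\dots,t_N]]$, and let $\mathcal M$ be the cokernel of $\psi+\sum t_j\psi_j$ over $R[[X]]$. By Theorem \ref{BR}, $\mathcal M$ is free of rank $n$ over $R$. The self-duality of $\mathcal C^1$ gives
\[ \mathcal M\cong\Ext^3_{R[[X]]}(\mathcal M,R[[X]])\cong\Hom_R(\mathcal M,R). \]
This is a nondegenerate $R$-bilinear form $b$ for which the $X_i$ are self-adjoint.

Matrices of rank at most $a-2$ have codimension $8$. Hence the generic polynomial matrix has rank at least $a-1$ at every point of affine three-space, and the geometric generic fibre of $\mathcal M$ is cyclic. On a cyclic module we have $b(fv,gv)=b(fgv,v)$, so $b$ is symmetric on the generic fibre and therefore on $\mathcal M$. On $M$ it pairs $M_d$ with $M_{a-1-d}$, because $\mathcal C^1$ is graded there.

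Let $y^*$ denote the adjoint of $y\in\gl(M)$ with respect to $b$. We use the usual identification
\[ \Ext^1_S(M,M)=T_x(\gl(M))/B,\qquad B=\{([y,x_i])_i: y\in\gl(M)\}, \]
under which classes of degree $d$ are represented by triples of operators of degree $d+1$. By (\ref{ext}) every first order deformation of $M$ is induced from $\mathcal M$, and so carries a symmetric form extending $b$. Such a form is isometric to the constant one by a map lifting the identity. Consequently every class in $\Ext^1_S(M,M)$ has a self-adjoint representative, that is, $*$ acts trivially on this space.

\emph{Step 2: the symplectic form.}
Let $\pi$ act on $M_d$ by $(-1)^d$. As $a-1$ is odd, $\pi^*=-\pi$, so $\langle v,w\rangle=b(\pi v,w)$ is symplectic. The algebra $L=\spp(M)$ is the fixed algebra of the automorphism $\theta(y)=-\pi y^*\pi$. For $y$ of degree $e$ we have $\theta(y)=(-1)^{e+1}y^*$. In particular $x\in C_3(L)$.

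By Step 1, $\theta$ acts on $\Ext^1_S(M,M)_d$ by $(-1)^d$. The fixed part of $T_x(\gl(M))$ is $T_x(L)$, and the fixed part of $B$ is isomorphic to $L/C_L(x)$. Therefore
\[ \dim T_x(L)=\dim L-\dim C_L(x)+\dim\Ext^1_S(M,M)_{\mathrm{even}} . \]
Write $\End_S(M)=E^+\oplus E^-$, where $*$ acts on $E^\pm$ by $\pm1$. Then $C_L(x)=E^+_{\mathrm{odd}}\oplus E^-_{\mathrm{even}}$. Summing (\ref{ext}) over even $d$ gives
\[ \dim\Ext^1_S(M,M)_{\mathrm{even}}=\dim E^+_{\mathrm{even}}+\dim E^-_{\mathrm{even}}+n . \]
Combining these equalities, we obtain
\begin{equation}\label{T}
\dim T_x(L)=\dim L+n+\dim E^+_{\mathrm{even}}-\dim E^+_{\mathrm{odd}} .
\end{equation}

\emph{Step 3: the self-adjoint endomorphisms.}
The map $y\mapsto b(y\,\cdot,\cdot)$ identifies $E^+$ with the $F$-dual of $\mathrm{Sym}^2_SM$. Since $\mathcal C^2$ is dual to $\mathcal C^0$, this is the graded module $S/\m^a$ up to a shift. The shift is zero, because $E^+$ contains the identity, and $M$ is generated in degree zero and so has no endomorphisms of negative degree. By (\ref{alt}),
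\[ \dim E^+_{\mathrm{even}}-\dim E^+_{\mathrm{odd}}=-\frac{a(a+2)}4, \]
and the proposition follows from (\ref{T}).
\end{proof}

For $a=2$ this gives the $T$-space of dimension $12$ computed in \cite[Section 4.2]{Ko}.

\subsection{Defects in large rank}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $n=2l$ or $n=2l+1$. The number $p_k$ is odd for $k\equiv1,2\pmod 4$ and even otherwise. Since $p_k\sim k^3/3$, the largest $k$ allowed in Theorem \ref{thmB} is $(6l)^{1/3}+O(1)$. The corresponding component of $C_3(\so_n)$ has defect $\binom{k+1}{2}-(n-2l)$. This proves the claim in types $B_l$ and $D_l$.

In type $C_l$, take the largest even $a$ with $n=\binom{a+2}{3}\leq2l$, so that $a=(12l)^{1/3}+O(1)$. Any component of $C_3(\spp_n)$ through the triple of Proposition \ref{symp} has defect at least $a(a+2)/4$. Theorem \ref{thmA}, applied to $\gl_1^{\,l-n/2}\oplus\spp_n\subset\spp_{2l}$, gives a component of $C_3(\spp_{2l})$ with the same defect.
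\end{proof}

Taking instead the largest admissible odd $k$ in Theorem \ref{thmB}, we obtain the following.

\begin{corollary}
A simple Lie algebra of type $B_l$ or $D_l$ contains three commuting elements whose common centralizer has dimension $l-\frac14(6l)^{1/3}+O(1)$.
\end{corollary}

For two commuting elements the centralizer always has dimension at least $l$, by Richardson's theorem and semicontinuity.

\begin{thebibliography}{99}
\bibitem{BE} D.~A. Buchsbaum, D. Eisenbud, Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3, Amer. J. Math. 99 (1977), 447--485.
\bibitem{CN} G. Casnati, R. Notari, On the Gorenstein locus of some punctual Hilbert schemes, J. Pure Appl. Algebra 213 (2009), 2055--2074.
\bibitem{Ei} D. Eisenbud, Commutative Algebra with a View Toward Algebraic Geometry, Springer, 1995.
\bibitem{Gu} R.~M. Guralnick, A note on commuting pairs of matrices, Linear Multilinear Algebra 31 (1992), 71--75.
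\bibitem{HO} J. Holbrook, M. Omladi\v{c}, Approximating commuting operators, Linear Algebra Appl. 327 (2001), 131--149.
\bibitem{Ia} A. Iarrobino, Compressed algebras: Artin algebras having given socle degrees and maximal length, Trans. Amer. Math. Soc. 285 (1984), 337--378.
\bibitem{JS} J. Jelisiejew, K. \v{S}ivic, Components and singularities of Quot schemes and varieties of commuting matrices, J. Reine Angew. Math. 788 (2022), 129--187.
\bibitem{Ko} N. Kova\v{c}evi\'c, Reducibility of varieties of commuting $m$-tuples of elements of simple Lie algebras, arXiv preprint, 2024.
\bibitem{OCV} K.~C. O'Meara, J. Clark, C.~I. Vinsonhaler, Advanced Topics in Linear Algebra, Oxford University Press, 2011.
\bibitem{Ri} R.~W. Richardson, Commuting varieties of semisimple Lie algebras and algebraic groups, Compositio Math. 38 (1979), 311--327.
\bibitem{Si} K. \v{S}ivic, On varieties of commuting triples III, Linear Algebra Appl. 437 (2012), 393--460.
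\end{thebibliography}
\end{document}
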